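# Exact Fraction of Strictly Localized States on the Socolar Dodecagonal Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vertex tight-binding model on the Socolar dodecagonal lattice has a macroscopic number of strictly localized states at zero energy. Their fraction has been bounded from below by $0.075855$ and conjectured to be $0.076660$. We prove that it equals $(991\sqrt3-1716)/6\simeq0.077058$. The proof rests on an exact renormalization of the zero-energy equation. Every localized state is uniquely the sum of a state lifted from the inflated lattice and a state of a first generation. We solve the first generation completely, since it breaks into independent clusters of at most twelve hexagons. The result is a basis for all strictly localized states, which also locates the family missing from the conjecture. Finally, we show that no finite list of localized state types is complete: states of diameter at most $\ell$ miss a fraction of order $\ell^{-2}$.

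## I. Introduction

The geometry of a quasicrystal is understood far better than its electronic spectrum. Projection and inflation give the frequency of any finite pattern exactly, but they seldom give a spectral quantity. An exception is the degeneracy of strictly localized states (LS), which are eigenstates that vanish outside a finite set of sites.

Zero-energy LS were first found on the Penrose lattice [1,2], where six types account for the degeneracy [3,4]. On the Ammann-Beenker lattice new types keep appearing at larger scales. Koga obtained their total fraction by extrapolating counts in successively deflated domains [5], and Oktel organized them into generations using perpendicular space [6].

For the Socolar dodecagonal lattice (SDL) [7] the fraction has remained unknown. Koga found about $0.076$ numerically, exhibited eleven types, and suggested that there are infinitely many [8]. Keskiner and Oktel recalculated the frequencies and enlarged the list to eighteen types [9]. They obtained the lower bound

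$$f\ge\tfrac12(10919-6304\sqrt3)\simeq0.075855$$

and the numerical estimate $0.0761\pm0.0006$. By assuming that five particular families reproduce under deflation and that nothing else occurs, they conjectured $f_{\rm Conj}=(629\sqrt3-1089)/6\simeq0.076660$.

Here we determine all LS of the SDL and prove that

$$\boxed{\,f=\frac{1-(\sqrt3-1)\xi^{-4}}{\xi^2-1}=\frac{991\sqrt3-1716}{6}\simeq0.077058\,}\qquad \xi=2+\sqrt3 .\tag{1}$$

The conjectured value is therefore too small, although the scaling picture behind it is correct.

Several ingredients come from earlier work. The inflation symmetry is Socolar's [7], and Koga noted that the six-fold coordinated sites form the inflated lattice [8]. Counting LS by perpendicular space areas is the method of Refs. [4,6,9], and the idea of generations appears in Refs. [5,6,9]. Our contribution is an exact map between the LS of the lattice and those of its inflation, together with the full solution of its kernel. All calculations are analytical.

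Section II defines the lattice and the model. Section III derives the renormalization. Section IV solves the equations of the first generation, and Sec. V counts the solutions. Section VI gives the total fraction and compares it with the known types. We conclude in Sec. VII. The Appendix verifies the inflation rule.

## II. Grid and cut and project definition of the lattice

Let $u_k=e^{i\pi k/6}$ and $u_k^*=(-1)^ku_k$. The SDL is dual to a superposition of two triangular grids of side $\sqrt3$ [7]. Triangles of the *even* grid have outward normals $\{u_0,u_4,u_8\}$ or $\{u_2,u_6,u_{10}\}$. Those of the *odd* grid have $\{u_1,u_5,u_9\}$ or $\{u_3,u_7,u_{11}\}$.

Let $\eta$ be the vector from an odd grid vertex to an even one. As usual, no vertex of one grid may lie on a line of the other. This means $\eta\cdot u_k\notin\frac{\sqrt3}{2}\mathbb Z[\sqrt3]$ for all $k$. Our results hold for every such $\eta$.

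A site is a cell $T\cap T'$, with $T$ an even triangle and $T'$ an odd one. Two sites are bonded when their cells share a side. In terms of the triangle centers, the real and perpendicular space positions are $x=c(T)+c(T')$ and $y=c(T)-c(T')$.

The six normals of $T$ and $T'$ have indices in $K_s=\{k\equiv s\text{ or }s+1 \bmod 4\}$ for some $s$. With a suitable origin, the sites of class $s$ are the points

$$x\in u_s+u_{s+1}+\sqrt3\,\mathbb Z[u_1],\qquad y=\eta+x^*\in V_s=\{y:\ y\cdot u_k^*>-h\ \text{ for }k\in K_s\}.\tag{2}$$

Here $h=(1+\sqrt3)/2$, and $*$ is the ring automorphism $u_k\mapsto u_k^*$. The $V_s$ are the four acceptance hexagons of Ref. [9], each of area $\frac32(1+\xi)$.

Grid vertices are dual to hexagonal tiles, $90^\circ$ crossings to squares, and $30^\circ$ crossings to rhombuses. Each grid has $2/(3\sqrt3)$ vertices per unit area, and differences between even and odd vertices are uniformly distributed [10]. Hence the pairs whose difference lies in a polygon of area $S$ number $S/(3\sqrt3)$ per hexagonal tile. In the same way, there are $n=2(1+\sqrt3)$ sites per hexagon.

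### Local environments

Around a site, the directions in $K_s$ are separated alternately by *narrow* gaps of $30^\circ$ and *wide* gaps of $90^\circ$. An acute rhombus corner fills a narrow gap, and a square corner fills a wide gap. A hexagon corner fills one of each, with the direction between them unused. An obtuse corner fills a wide gap and two narrow ones.

Consider a grid vertex $v$ inside a triangle of the other grid. Label the sides of this triangle so that their distances from $v$ are $d_1<d_2<d_3$, and let $e_1,e_2,e_3$ be their outward normals. The six grid rays from $v$ point along $\pm e_i$. The ray $e_i$ meets side $i$ at $90^\circ$. The ray $-e_k$ meets the nearer of the other two sides at $30^\circ$. Thus the sides of a hexagon border squares and rhombuses alternately.

Write $ij$ for the cell between the rays $e_i$ and $-e_k$, where $\{i,j,k\}=\{1,2,3\}$. If $d_i<d_j$, this cell is a triangle (vertex type C). Otherwise its sector contains the corner $w$ between sides $i$ and $j$. The cell is then a quadrilateral with corner $w$ (type B), or a pentagon if the next line of the grid of $v$ cuts off $w$ (type D).

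A cell with no grid vertex as a corner has sides alternating between the grids, and so has four sides (type E) or six (type F). The tile corners around the five types are, in cyclic order:

- C: hexagon, square, obtuse.
- B: hexagon, square, hexagon, acute.
- D: hexagon, square, acute, square, acute.
- E: obtuse, square, acute, square.
- F: square, acute, repeated three times.

Number the hexagon corners $12,21,23,32,31,13$ as $m=1,\dots,6$. The *square sides* are $(6,1),(2,3),(4,5)$, and the *rhombus sides* are

$$\alpha=(1,2),\qquad\beta=(3,4),\qquad\gamma=(5,6).$$

Let $\tilde m$ and $m'$ be the partners of $m$ along its square side and its rhombus side. Corners $1,3,6$ have type C. Corners $2,4,5$ have type B or D, and we call them the *tips* of their rhombus sides. We call the corner $ij$ *marked* if $d_j<d_k$. The marked corners are $1,2,5$, one on each square side.

Hexagons never touch opposite sides of a rhombus. That would need a grid segment of length $\sqrt3$ with only one crossing, but the perpendicular lines of the other grid are $3/2$ apart. Rhombuses are therefore of three kinds, named by their obtuse corners:

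- A CC rhombus touches two hexagons, along two sides with a common B tip.
- A CE rhombus touches one hexagon, along a side with a D tip.
- An EE rhombus touches none.

We call the obtuse corners $A,A'$ and the acute corners $O,O'$, with $O$ the tip if there is one. All rhombus sides that do not border hexagons border squares.

Let $n_B,\dots,n_F$ and $n_{EE}$ be numbers per hexagon. Then $n_C=3$, $2n_B+n_D=3$ and $n_E=n_D+2n_{EE}$. Acute and obtuse corners are equally numerous, so $n_B+2n_D+3n_F=3$. These relations give $n_B=n_F+1$, and hence

$$\frac n2=2+n_D+n_{EE}+n_F .\tag{3}$$

### The model

The Hamiltonian is $\mathcal H=-\sum_{\langle ij\rangle}|i\rangle\langle j|$, and LS will always mean a finitely supported solution of $\mathcal H\psi=0$. The lattice is bipartite, so every LS is a sum of two LS, one on each sublattice. We call the occupied sublattice *black* and the other *white*. Each white site imposes one equation: the amplitudes on its neighbors sum to zero. Both colorings must be counted.

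Let $M(L)$ be the dimension of the space of LS supported in a disc of radius $L$, which contains $\mathcal N(L)$ sites. We define

$$f=\lim_{L\to\infty}M(L)/\mathcal N(L),$$

and the existence of the limit is part of what we prove. The number of zero eigenvalues of the disc with open boundaries differs from $M(L)$ by $O(L)$, so it gives the same fraction. For the relation to jumps of the integrated density of states, see Refs. [11,12].

## III. Renormalization of the zero-energy equation

The F sites form an SDL with offset $\xi\eta$, enlarged by $\xi$. We call it the *coarse* lattice and its sites *nodes*. From now on, vertex types and corner labels refer to the coarse lattice.

At a node $A$, consider a coarse direction $k$, whether or not it carries a bond. Let its narrow gap lie between $k$ and $k+\epsilon$, with $\epsilon=\pm1$. The six fine tiles around $A$ contain the sites

$$N_k=A+u_{k-\epsilon},\qquad P_k=N_k+u_{k+2\epsilon},\qquad R_k=N_k+u_{k-2\epsilon}.\tag{4}$$

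There is one $P$ site for each narrow gap and one $R$ site for each wide gap.

In a coarse rhombus, the $R$ site of each obtuse node is the other obtuse node. These two nodes share the $N$ sites of their unused directions. We call the shared sites $Z$ (near $O$) and $Z'$ (near $O'$).

At corner $m$ of a coarse hexagon, let $N_m$ be the $N$ site of the unused direction, and let $P_m,R_m$ be the sites of the adjoining gaps. The hexagon has twelve further sites: $X_m$ for every $m$, and $Y_m,W_m$ for marked $m$.

Table I lists all bonds and is verified in the Appendix. The sites $P,R,Y$ have the color of their node, while $N,X,W$ have the other color. Coarse bonds join nodes of opposite colors.

**Table I.** Neighbors of the fine sites.

| Site | Neighbors |
|---|---|
| node | its six $N$ sites |
| $N_k$, bond $k$ present | the node, $P_k$, $R_k$ |
| $N_m$ | the node, $P_m$, $R_m$; also $Y_m$ if $m$ is marked |
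| $Z$ (likewise $Z'$, with $O'$) | $A$, $A'$, and their $P$ sites on the bonds to $O$ |
| $P$ | its two $N$ sites; the $P$ at the other end of each coarse bond bounding its gap; for $P_m$ with $m$ unmarked, also $Y_{\tilde m}$ |
| $R$ in a square | its two $N$ sites; the $R$ sites of the two adjacent corners |
| $R_m$ | its two $N$ sites, $R_{m'}$, $X_m$; also $W_m$ if $m$ is marked |
| $X_m$ | $X_{\tilde m}$, $X_{m'}$, $R_m$; also $W_{\tilde m}$ if $m$ is unmarked |
| $Y_m$ | $N_m$, $P_{\tilde m}$, $W_m$ |
| $W_m$ | $Y_m$, $R_m$, $X_{\tilde m}$ |

### From the fine lattice to the coarse lattice

Let $\psi$ be an LS on black sites. We use the name of a site for its amplitude.

At a black node, each coarse bond $k$ gives $\psi(A)+P_k+R_k=0$. The two bonds of an acute corner share their $P$, and the two bonds of a square corner share their $R$. At a D, E or F node, all bonds therefore have the same $P$ and the same $R$. At a B or C node the bonds form two groups: the rhombus sides of hexagons, and the two sides of the square.

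Let $r(A)$ be the $R$ amplitude in a hexagon corner and $q(A)$ that in a square corner. At D nodes $q=r$, and at E and F nodes we set $r=q$. Define

$$p(A)=-\psi(A)-r(A).\tag{5}$$

The $P$ amplitude is $p+r-q$ on the bonds of a square, and $p$ on the rhombus side of a hexagon. In particular it is $p$ in every acute corner, and every black node has at least one $P$ site with amplitude $p$.

The equation at $N_m$, for a black hexagon corner, becomes

$$Y_m=q_m-r_m\quad(m\text{ marked}),\qquad q_m=r_m\quad(m\text{ unmarked}).\tag{6}$$

For two black obtuse nodes, the equations at $Z$ and $Z'$ become

$$r(A)+r(A')=0,\qquad q(A)+q(A')=0.\tag{7}$$

Now take a narrow gap of a white node, with $N$ sites $N$ and $\bar N$. The equation at its $P$ site is

$$N+\bar N+\sum p(A)=0,\tag{8}$$

where the sum runs over the coarse neighbors whose bonds bound that gap. There are three cases to check.

1. The gap lies in hexagon corner $\tilde m$. The neighbor contributes $P_m$, plus $Y_m$ if $m$ is marked. This equals $p_m$ by Eq. (6).
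2. The gap is an acute corner. The two obtuse nodes together contribute $p(A)+p(A')$, by Eq. (7).
3. The gap lies in an obtuse corner. The neighbor's $P$ site is in an acute corner, so it contributes $p$.

Add Eq. (8) over the three narrow gaps and subtract the equation at the node itself. All $N$ amplitudes cancel, leaving

$$\sum_{A\text{ adjacent to the white node}}p(A)=0.\tag{9}$$

This is the zero-energy equation of the coarse lattice. Hence $\Pi\psi=p$ maps fine LS to coarse LS.

### From the coarse lattice to the fine lattice

Given a coarse LS $p$, define a fine state $Jp$ as follows. Put $-p(A)$ on each black node and $+p(A)$ on its three $P$ sites. Put zero on all $X,Y,W$ sites and on the $R$ sites in squares and hexagons.

At each white node, require the $N$ amplitudes to obey Eq. (8), to be opposite within each wide gap, and to vanish in one selected square corner. Going around the node fixes all six amplitudes, and the last condition holds because of Eq. (9). The selected square is:

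- the only one, at B and C;
- the one that shares a bond with the hexagon, at D;
- the one containing the bond to $O'$, at E;
- any one, at F.

With this choice, both white obtuse nodes of a rhombus give $Z'=-p(O')$ and $Z=p(O')$, so the shared sites are well defined. At a white hexagon corner the choice gives $N_m=-p_{\tilde m}$, which is the equation at $Y_m$ when $m$ is marked. The remaining equations of Table I hold by inspection.

Thus $Jp$ is an LS, its support lies within a fixed distance of that of $p$, and $\Pi Jp=p$. Let $\mathcal Z(\eta)$ be the space of all LS and let $\mathcal Z_0(\eta)=\ker\Pi$. We have proved

$$\mathcal Z(\eta)=\mathcal Z_0(\eta)\oplus J\mathcal Z(\xi\eta).\tag{10}$$

We call $\mathcal Z_0$ the first generation.

## IV. Localized states of the first generation

Set $p=0$. At a white node, Eq. (8) says that the two $N$ amplitudes in each narrow gap are opposite. The equation at the node is then automatic.

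Let $\sigma$ be the sum of the two $N$ amplitudes in a wide gap. The three $\sigma$'s add to zero, and together with any one $N$ they determine all six. In a white square corner with neighboring corners $A_1,A_2$, the equation at $R$ is

$$\sigma=-q(A_1)-q(A_2).\tag{11}$$

At a white hexagon corner, let $\nu_m$ be the $N$ amplitude of the rhombus side, so that $\sigma_m=N_m+\nu_m$. Define $\rho_m=q_{\tilde m}-\sigma_m$. Each rhombus side of a hexagon then carries a vector

$$\mathbf s=(q,r,\rho,\nu),$$

with $q,r$ taken from its black end and $\rho,\nu$ from its white end.

### Inside a hexagon

Besides Eq. (6), the equations at the white $W,X,Y,R$ sites are

$$\begin{aligned}
m\text{ black, marked:}&\quad X_{\tilde m}=-q_m,\qquad X_{m'}=q_m-r_m,\\
m\text{ black, unmarked:}&\quad X_{\tilde m}+X_{m'}+r_m=N_{\tilde m},\\
m\text{ white, marked:}&\quad W_m=-N_m,\qquad \nu_m=-r_{m'}-X_m,\\
m\text{ white, unmarked:}&\quad \sigma_m=-r_{m'}-X_m .
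\end{aligned}$$

*Case I: corners 1, 3, 5 are black.* We find $X_2=q_1-r_1$, $X_4=-q_5$, $X_6=-q_1=q_5-r_5$ and $N_2=X_2+X_4+r_3$. The remaining conditions are

$$\nu_2=-q_1,\qquad \rho_2=r_1+q_5,\qquad \rho_4=q_3=r_3,\qquad \rho_6=r_5=q_1+q_5 .$$

Set $a=q_1$ and $b=q_5$.

*Case II: corners 2, 4, 6 are black.* We find $X_1=q_2-r_2$, $X_3=-q_2$, $X_5=-r_6-\nu_5$, $N_1=X_1+X_5+r_6$ and $N_5=X_3+X_5+r_4$. The remaining conditions are

$$\nu_1=-q_2,\qquad \rho_1=r_2+r_6+\nu_5,\qquad \rho_3=q_4=r_4,\qquad q_6=r_6,\qquad \rho_5=r_6+q_2 .$$

Set $a=q_2$ and $b=r_6+\nu_5$.

In both cases the general solution has six free parameters $a,b,\lambda,\mu,\kappa,\kappa'$:

$$\mathbf s_\alpha=(a,\lambda,\lambda+b,-a),\qquad
\mathbf s_\beta=(\kappa,\kappa,\kappa,\kappa'),\qquad
\mathbf s_\gamma=\begin{cases}(b,\,a+b,\,a+b,\,\mu)&\text{Case I},\\(\mu,\,\mu,\,\mu+a,\,b-\mu)&\text{Case II}.\end{cases}\tag{12}$$

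### Between hexagons

*Black nodes.* A B node has the same $(q,r)$ in both of its hexagons, and a D node has $q=r$. At an F node $q$ is free.

By Eq. (7), the two nodes of a CC pair have opposite $(q,r)$. In a CE pair, the C node has $q=r$ and fixes the value at the E node. An EE pair has one free amplitude.

*White B, D and F nodes.* We insert Eq. (11) into $\sum\sigma=0$. The $q$'s of the two obtuse nodes of a rhombus cancel whenever both appear.

At a B node the two $\rho$'s are then opposite. So are the two $\nu$'s, because they lie in one narrow gap. At a D node we get $\rho_m=q_{m'}$, with $\nu_m$ unrestricted. At an F node the sum vanishes identically, and one $N$ amplitude is free.

*White obtuse nodes.* Going around a C node gives $Z=-\nu$ and $Z'=\rho+\nu+q(O')$. Going around an E node gives $Z+Z'=q(O)+q(O')$, with $Z$ unrestricted.

The two nodes of a rhombus must agree on $Z$ and $Z'$. So a CC pair has equal $(\rho,\nu)$, a CE pair requires $\rho=q(O)$, and an EE pair leaves $Z$ free.

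Every equation has now been used, and the outcome is three rules.

1. Two hexagon sides with a common B tip have equal vectors $\mathbf s$ if the tip is black, and opposite vectors if it is white. We say that these sides are *linked*.
2. A side with a D tip has $q=r=\rho$.
3. Each F node and each EE rhombus carries one additional free amplitude, in either coloring.

The first generation is in one-to-one correspondence with the finitely supported solutions of Eq. (12) and these rules. The correspondence is local in both directions.

## V. Chains of hexagons and their frequencies

The $\beta$ side in Eq. (12) is independent of the rest of its hexagon. Its only effect on a linked side is to impose $q=r=\rho$, just as a D tip does. The hexagons are therefore coupled only through links among $\alpha$ and $\gamma$ sides, which arrange them into *chains*. We now show that chains are finite and classify them. Here the coarse lattice is rescaled to unit bond length.

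### Classification

For a grid vertex $v$, call side 1 of the triangle containing it the *base* of $v$. The sides $\alpha$ and $\gamma$ correspond to the two ends of the base, $\alpha$ to the nearer one.

Take an even vertex $o$ and an odd vertex $o'$, and let $\delta=o-o'$. Their nearest neighbors form a ring

$$v_j=o+\sqrt3u_j\quad(j\text{ odd}),\qquad v_j=o'+\sqrt3u_j\quad(j\text{ even}),\qquad j\bmod12 .$$

Call $v_j$ *active* if its base is the segment $v_{j-1}v_{j+1}$ and it lies on the outer side of that segment. A vertex and its base determine $o$ and $o'$, so every hexagon is active in exactly one ring.

For odd $j$, being active means $(v_j-o')\cdot u_j>3/2$ and $(v_j-o'-2u_j)\cdot u_{j\pm1}<0$. For even $j$, replace $o'$ by $o$. With $g_j=\delta\cdot u_j^*$, both cases become

$$g_{j-1},\ g_j,\ g_{j+1}<g_c,\qquad g_c=\sqrt3-\tfrac32=\frac{\sqrt3}{2\xi}.\tag{13}$$

Suppose $v_j$ is active. Its sector containing $v_{j+1}$ starts with the triangle just outside $v_jv_{j+2}$. The tip is of type B exactly when $v_{j+1}$ lies in this triangle.

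The $150^\circ$ corner of that B cell is the crossing of $v_{j-1}v_{j+1}$ with $v_jv_{j+2}$. So, of the two triangle sides through $v_j$, the segment $v_jv_{j+2}$ is the nearer to $v_{j+1}$. The linked side of $v_{j+1}$ is $\alpha$ or $\gamma$ precisely when this segment is its base. The same holds with $j$ decreasing. Hence *the chains are the maximal runs of active vertices in a ring*.

Comparing the distances to the two ends of the base shows that the side of $v_j$ toward $v_{j\pm1}$ is $\alpha$ if $g_{j\pm3}>0$, and $\gamma$ otherwise.

The relabelings $j\to\pm j+\text{const}$ act on $\delta$ as the dihedral group of order 24. We may therefore take its polar angle $\theta$ between $0$ and $15^\circ$. The positive $g_j$, in decreasing order, are then

$$(g_0,g_7,g_5,g_2,g_{10},g_9)=|\delta|\big(\cos\theta,\ \cos(30^\circ\!-\theta),\ \cos(30^\circ\!+\theta),\ \cos(60^\circ\!-\theta),\ \cos(60^\circ\!+\theta),\ \sin\theta\big).$$

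The signs fix the type of each possible link $(j,j+1)$:

$$\alpha\alpha:\ j=2,4,7,9,11;\qquad \gamma\gamma:\ j=1,3,5,8,10;\qquad \text{mixed}:\ j=0,6.\tag{14}$$

In both mixed links the $\alpha$ side belongs to the arc $1,\dots,6$.

As $|\delta|$ grows, the $g_j$ pass $g_c$ in the order listed. Once $g_{10}$ has passed it, no vertex is active. The part of the $15^\circ$ sector in which the $i$-th of them is below $g_c$ has area

$$\tfrac12g_c^2\,[\tan(15i)^\circ-\tan(15i-15)^\circ],\qquad i=1,\dots,5 .$$

Taking successive differences and multiplying by $24/(3\sqrt3)$ gives Table II.

**Table II.** All chains of the SDL.

| Indices with $g_j>g_c$ | Chains | Rings per hexagon |
|---|---|---|
| none | closed, 12 hexagons | $(2\sqrt3-3)\,\xi^{-2}$ |
| 0 | 2–10 | $(7-4\sqrt3)\,\xi^{-2}=\xi^{-4}$ |
| 0, 7 | 2–5 and 9–10 | $(3\sqrt3-5)\,\xi^{-2}$ |
| 0, 7, 5 | 2–3 and 9–10 | $(4-2\sqrt3)\,\xi^{-2}$ |
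| 0, 7, 5, 2 | 9–10 | $(3\sqrt3-3)\,\xi^{-2}$ |

As a check, weighting the rows by their $12,9,6,4,2$ hexagons gives exactly 1. By Eq. (14), every open chain ends in two $\gamma$ sides.

### Number of states on a chain

We substitute Eq. (12) into rules 1 and 2. In what follows, the sign is $+$ for a black tip and $-$ for a white tip.

- An $\alpha\alpha$ or $\gamma\gamma$ link joins hexagons of the same case. It equates their $(a,b)$ up to the sign, and leaves one parameter, $\lambda$ or $\mu$, free.
- A mixed link joins a Case I hexagon to a Case II hexagon. It fixes both $\lambda$ and $\mu$, and imposes $b_{\rm II}=0$ and $a_{\rm II}=\pm b_{\rm I}$.
- An end of a chain imposes $a=0$ and leaves $\mu$ free.

A chain of $k=2$ or $4$ hexagons has no mixed link. Its $k-1$ links, its two ends and its common value of $b$ give $k+2$ states.

The chain of nine hexagons has one mixed link. The ends force $a_{\rm I}=a_{\rm II}=0$, and the mixed link then forces $b_{\rm I}=b_{\rm II}=0$. Its seven other links and two ends give 9 states.

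The closed chain consists of one arc of each case. Its ten unmixed links give ten states, and $a_{\rm I}$ gives one more. The two mixed links both tie $b_{\rm I}$ to $a_{\rm II}$, and they are consistent if the number of white tips is even.

An $\alpha$ tip is white in Case I, and a $\gamma$ tip is white in Case II. By Eq. (14), there are $2+2+2$ white tips when the arc $1,\dots,6$ is in Case I, and $3+3$ otherwise. The closed chain thus has 12 states in either coloring.

### Total frequency of the first generation

Every chain has as many states as hexagons plus ends, except that the chain of nine has two fewer. Let $n_{\beta\gamma}$ be the number of $\beta\gamma$ links per hexagon. Let $n_{\beta D}$ and $n_{\gamma D}$ count the sides with D tips, so that $n_{\beta D}+n_{\gamma D}=n_D$. In one coloring, the number of states per hexagon is:

- $1+n_{\beta\gamma}+n_{\gamma D}-2\xi^{-4}$ from the chains;
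- $1-n_{\beta\gamma}+n_{\beta D}$ from the $\beta$ sides, since each $\beta\beta$ link and each $\beta$ side with a D tip carries two states, while a $\beta$ side linked to $\gamma$ is already determined;
- $n_F+n_{EE}$ from rule 3.

By Eq. (3), the sum is $n/2-2\xi^{-4}$. We add the two colorings and divide by the $\xi^2n$ fine sites per coarse hexagon:

$$f_0=\frac{n-4\xi^{-4}}{\xi^2n}=\xi^{-2}-(\sqrt3-1)\xi^{-6}\simeq0.071526.\tag{15}$$

All these states belong to independent clusters of bounded size. The subspace of $\mathcal Z_0$ supported in a disc therefore has dimension $M_0(L)=f_0\mathcal N(L)+o(L^2)$.

## VI. The total fraction and the known LS types

Both $\Pi$ and $J$ move supports by at most a constant $c$. Equation (10) then gives

$$M_0(L)+M_{\xi\eta}\Big(\frac{L-c}{\xi}\Big)\ \le\ M_\eta(L)\ \le\ M_0(L)+M_{\xi\eta}\Big(\frac{L+c}{\xi}\Big).$$

Let $f^+(\eta)$ and $f^-(\eta)$ be the upper and lower limits of $M/\mathcal N$. They satisfy

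$$f^+(\eta)\le f_0+\xi^{-2}f^+(\xi\eta),\qquad f^-(\eta)\ge f_0+\xi^{-2}f^-(\xi\eta).$$

The offset $\xi\eta$ is again admissible, and $0\le f^\pm\le1$. Iterating shows that both limits equal $f_0/(1-\xi^{-2})$. **This proves Eq. (1).**

### Completeness and the number of types

A nonzero LS has diameter at least $\sqrt2$. To see this, take a site in its support and a bond there that does not bound an obtuse corner at that site. The other end of the bond must have a second neighbor in the support. The angle between the two bonds is at least $90^\circ$.

On the other hand, $p(A)$ is the amplitude of a site at distance $\sqrt2$ from $A$. After rescaling, $\Pi$ therefore turns diameter $\ell$ into at most $(\ell+2\sqrt2)/\xi$. The fixed point of this map is $2\sqrt2/(\xi-1)<\sqrt2$. So $\Pi^k$ annihilates every LS of diameter at most $\ell$ once $\xi^k$ exceeds a constant times $\ell$. Iterating Eq. (10) gives

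$$\mathcal Z(\eta)=\bigoplus_{k\ge0}J^k\mathcal Z_0(\xi^k\eta).\tag{16}$$

The cluster states of Secs. IV and V, together with their repeated lifts, are thus a basis of all LS.

The first $k$ generations form the kernel of $\Pi^k$. They span a fraction $f(1-\xi^{-2k})$, and their basis states have diameter $O(\xi^k)$. Hence the fraction missed by all LS of diameter at most $\ell$ lies between two positive multiples of $\ell^{-2}$ for large $\ell$. In particular, infinitely many LS types are needed, as Refs. [8,9] expected.

### Comparison with earlier results

Table III splits $f_0$ into families. The last three rows count the states in which the chain parameters $a,b$ are nonzero, and they follow from Table II. The first row is the remainder of Eq. (15).

**Table III.** The first generation, summed over both colorings.

| Family | Frequency | Types of Ref. [9] with this total frequency |
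|---|---|---|
| single nodes, rhombuses, links and ends | $3\xi^{-3}+\xi^{-4}$ | A1, A2, B1, B2, C1, C2 |
| chains of two | $\xi^{-4}+\xi^{-5}$ | C3, C4 |
| closed chains | $\xi^{-5}+\xi^{-6}$ | C6–C9 |
| chains of four | $\xi^{-6}$ | C10 has half of this |

The exact agreement of the first three rows is an independent check, because Ref. [9] found its types by a computer search. Its other types A3, A4, B3, B4 and C5 together have $\xi^{-2}$ times the frequency of the first row, as expected of the second generation.

The conjectured sum is precisely the first three rows divided by $1-\xi^{-2}$. It omits the chains of four and all their descendants:

$$f-f_{\rm Conj}=\frac{\xi^{-6}}{1-\xi^{-2}}=\frac{362\sqrt3-627}{6}\simeq0.000399 .$$

The exact value lies about $0.001$ above the extrapolation $0.0761\pm0.0006$ of Ref. [9]. A likely reason is that finite patches undercount the large states of later generations, which together carry $\xi^{-2}f\simeq0.0055$. We have not analyzed that extrapolation.

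## VII. Conclusion

The zero-energy equation of the SDL reproduces itself exactly under inflation. What is left over at each step is a collection of finite clusters, the largest being rings of twelve hexagons. Solving them gives a basis of all strictly localized states and the fraction $f=(991\sqrt3-1716)/6$. This replaces the previous lower bound by an equality and corrects the conjectured value.

Two questions from Ref. [9] remain open. We have not computed the exact frequency of sites on which every LS vanishes. Nor have we decided whether every generation has a basis with amplitudes $0,\pm1$. Equation (16) reduces both to questions about the explicit cluster states and the lift $J$.

## Appendix: Verification of the inflation rule

**Nodes.** Put $t_k=y\cdot u_k^*$ for $k\in K_s$. The window $V_s$ is the difference set of two triangles, so $-h<t_k<\xi/2$ on it.

A step along $u_j$ reverses the three normals of one grid. It requires $t_j+1<h$, that is, $t_j<h/\xi$. An F site thus has $y\in-V_s/\xi$.

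Conversely, in $-V_s/\xi$ we have $-\frac12<t_k<h-1$. A step lowers the $t_k$ of the other grid by at most $\sqrt3/2$, and raises those of the same grid by at most 1. All six steps therefore satisfy Eq. (2).

Since $\xi\equiv-1\pmod{\sqrt3}$, $\xi^*=1/\xi$ and $V_{s+2}=-V_s$, the F sites are $\xi$ times the SDL with offset $\xi\eta$. A node of fine class $s$ has coarse class $s+2$. The corners of its three squares and three rhombuses are the sites in Eq. (4).

**Coarse bonds.** Two sites that differ by some $u_k$ are always bonded. Indeed, their cells are the intersections of one triangle with two adjacent triangles of the other grid, and these two have a convex union.

Across a coarse bond $\xi u_k$, the $P$ sites differ by $u_k$, and so do the $R$ sites. This follows from Eq. (4) and

$$\xi u_k=u_k+(u_{k-1}+u_{k+1})+(u_{k-2}+u_{k+2}).$$

These four sites and the two $N$ sites of the bond form a fine hexagon. The coarse bond is covered by this hexagon and the fine squares at its two ends. It remains to fill the rest of each coarse tile.

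**Squares and rhombuses.** The rest of a coarse square consists of four corner rhombuses and the unit square formed by the $R$ sites.

In a coarse rhombus with $O=0$, $A=\xi u_0$ and $A'=\xi u_1$, we have $Z=A+u_4=A'+u_9$. The rest consists of three rhombuses. One is $AZA'Z'$. Another has corners $Z$, the $P$ site of $O$, and the two $P$ sites facing it. The third is the corresponding one at $O'$.

**Hexagons.** By symmetry, take an even coarse grid vertex $v$ inside a triangle $T'$ with normals $u_1,u_5,u_9$. Let $e=v-c(T')$, so that $|e|<1$. Measure fine positions from the center of the coarse hexagon, whose corners are then $\xi u_j$ with $j$ even.

Multiplication by $\xi$ takes the pair $(v,T')$ to a pair in the fine grids. It consists of an even vertex $o$ and a triangle $T_0'$ with normals $u_3,u_7,u_{11}$, where $o-c(T_0')=e/\xi$. Since $|e/\xi|<1/2$, the vertex $o$ lies in $T_0'$. The six cells around it are the sites $X=u_j$ with $j$ even.

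At the corner $\xi u_8$, Eq. (4) gives

$$R=u_7+u_8,\qquad N=u_7+u_8+u_9,\qquad P=u_8+2u_9 .$$

The other corners follow by symmetry. So the $X$ sites form a central hexagon, and each rhombus side has a fine square $X_mX_{m'}R_{m'}R_m$. Apart from the six corner rhombuses, one octagon remains at each square side.

Consider the square side from $\xi u_8$ to $\xi u_{10}$. The grid vertex $c(T_0')+u_9$ lies at $u_9-e/\xi$ relative to $o$. If $e\cdot u_0>0$, it is in the even triangle with center $o+u_8$. The six cells around it are then the sites $u_8+u_9+u_j$ with $j$ odd. Four of them are the $X,R,N,P$ of the corner $\xi u_8$. The other two are

$$Y=u_8+u_9+u_{11},\qquad W=u_8+u_9+u_1 .$$

The sites $Y+u_0$ and $W+u_0$ are the $N$ and $R$ of the corner $\xi u_{10}$. The octagon is thus filled by a hexagon, a square and two rhombuses, with the bonds in Table I.

The condition $e\cdot u_0>0$ says that $v$ is nearer to the side with normal $u_1$ than to the side with normal $u_5$. This is exactly the condition for $\xi u_{10}$ to be marked. The case $e\cdot u_0<0$ is the mirror image.

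**No other sites occur.** The tiles listed above cover the plane, and all their edges are bonds. None can be subdivided into SDL tiles: a rhombus has the least area, a square cannot be made of two rhombuses, and the area of a hexagon is irrational while the other two are rational. They are therefore the tiles of the SDL, and Table I is complete.
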